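# Symmetric layer-rainbow cubes from Hall's marriage theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahmanian determined the orders for which a symmetric layer-rainbow cube exists. We give a proof of about one page that works directly on the cube. We first colour the cube symmetrically so that every colour is used equally often, ignoring the layers. We then make each layer rainbow by one application of Hall's marriage theorem to the orbits of a cyclic permutation.

## 1. Introduction

Let $n\ge 1$ and $[n]=\{1,\dots,n\}$. The *cells* of the cube are the elements of $[n]^3$, and we write $ij\ell$ for $(i,j,\ell)$. A *layer* is a set of $n^2$ cells obtained by fixing one coordinate. Given a colouring $L$ of the cells with $n^2$ colours, a layer is *rainbow* if it contains each colour exactly once. The colouring is *symmetric* if

$$L_{ij\ell}=L_{j\ell i}=L_{\ell ij}\quad\text{for distinct } i,j,\ell,$$

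$$L_{iij}=L_{jji},\qquad L_{iji}=L_{jij},\qquad L_{ijj}=L_{jii}\quad\text{for all } i,j.$$

A *symmetric layer-rainbow cube* of order $n$, called a symmetric latin cube in [1], is a symmetric colouring in which all $3n$ layers are rainbow.

**Theorem** (Bahmanian [1]). *A symmetric layer-rainbow cube of order $n$ exists if and only if*

$$n=1,\qquad\text{or}\qquad n\equiv 0,2 \pmod 3\ \text{ and }\ n\ne 3. \tag{$*$}$$

### Previous proofs

The proof in [1] translates the problem into the one-factorization of a non-uniform hypergraph. It solves an associated integer system using four parametric families of matrices and five sporadic matrices. It then builds the factorization by an induction on families of multisets with prescribed binomial multiplicities. Each step constructs a circulation in a network and rounds it.

A recent paper of Bahmanian [2, Lemma 2.5] contains a shorter derivation for $n\ge6$. Two tables solve the integer system, and the factorization is obtained by quoting the fair detachment theorem of [3].

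The principle that such an integer solution yields a factorization goes back to Baranyai [4]; see also [5, 10]. Bryant [6] gave a short elementary proof of a general form of it, by repeatedly evening out the colour degrees at two vertices. The simplest complete proof I can assemble from the literature therefore has four parts: the translation and necessity argument of [1], the tables of [2], Bryant's theorem, and separate examples for the small orders.

### What is new

The contribution is a simpler proof of each of the two steps in the construction.

1. **Making the layers rainbow (Lemma 1).** Rotating the indices of the $k$ unfinished layers splits their cells into orbits of size $k$. Each colour also occurs $k$ times in those layers, so Hall's condition is immediate. This observation replaces the multisets, binomial invariants and networks of [1], and the detachment theorem used in [2]. Each layer is finished in a single step, so the repeated improvement of [6] is not needed either. I have not seen this argument elsewhere.

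2. **The arithmetic (Lemma 2).** Putting the addition table of $\mathbb Z_n$ on one diagonal plane leaves exactly as many two-cell symmetry classes as unused colours. The rest is then immediate, with no tables, parity cases or sporadic constructions.

Several ingredients are borrowed. Treating one index at a time comes from Baranyai [4], and permuting colours among interchangeable edges is the viewpoint of Bryant [6]. The count that verifies Hall's condition is the classical one used to extend Latin rectangles [7]. The necessity argument is that of [1], and colours receiving one or three pairs also occur in the solutions in [1, 2].

The only outside result used is the following. Its standard proof is recalled in the appendix.

**Hall's theorem** [8]. *Suppose that in a finite family of finite sets, any $t$ of the sets together contain at least $t$ elements, for every $t$. Then one can choose an element from each set so that the chosen elements are distinct.*

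## 2. The proof

A colouring is symmetric exactly when it is constant on each of the following *blocks*, which partition the cube:

- the $n$ *singles* $\{iii\}$;
- the $\tfrac32n(n-1)$ *pairs* $\{iij,jji\}$, $\{iji,jij\}$, $\{ijj,jii\}$, for $i<j$;
- the *triples* $\{ij\ell,\,j\ell i,\,\ell ij\}$, for distinct $i,j,\ell$.

A permutation of $[n]$, applied to all three coordinates, maps blocks to blocks.

If the index $x$ occurs in a block, that block has exactly one cell in each of the three layers obtained by fixing a coordinate at $x$. Otherwise it has no cell in any of them. In a symmetric colouring, these three layers therefore carry the same multiset of colours. So we need only consider the first coordinate, and from now on *layer $x$* means the set of cells with first coordinate $x$.

Call a colouring *balanced* if it is symmetric and each of the $n^2$ colours is used on exactly $n$ cells. The theorem follows from the next two lemmas.

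**Lemma 1.** *A symmetric layer-rainbow cube of order $n$ exists if and only if a balanced colouring of $[n]^3$ exists.*

*Proof.* A symmetric layer-rainbow cube is clearly balanced. Conversely, take a balanced colouring. We make the layers $k=n,n-1,\dots,1$ rainbow in turn.

Suppose that the colouring is balanced and that every layer $x>k$ is rainbow. Then each colour occurs exactly $k$ times in layers $1,\dots,k$ together.

Let the cycle $\rho=(1\;2\;\cdots\;k)$, which fixes every $x>k$, act on cells and on blocks. Blocks in the same $\rho$-orbit have the same size and meet the same layers $x>k$. Hence *permuting the colours among the blocks of an orbit keeps the colouring balanced and keeps the layers $x>k$ rainbow.*

For each cell $p$ of layer $k$, consider the list of cells

$$\rho p,\ \rho^2p,\ \dots,\ \rho^kp=p.$$

For $1\le i\le k$, the map $\rho^i$ is a bijection from layer $k$ to layer $i$. So these lists partition the cells of layers $1,\dots,k$. Any $t$ lists contain $tk$ of these cells, and hence at least $t$ colours. By Hall's theorem, we can choose a colour $c_p$ from the list of each $p$ so that the $c_p$ are distinct.

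Let $B_p$ be the block containing $p$. By the choice of $c_p$, some block $B'_p$ in the orbit of $B_p$ has colour $c_p$. The blocks $B_p$ are distinct because a block meets layer $k$ at most once. The blocks $B'_p$ are distinct because their colours are. Thus, within each orbit, $B'_p\mapsto B_p$ is a bijection between two subsets, and it extends to a permutation of the orbit.

Move the colours according to these permutations. Each cell $p$ of layer $k$ now has colour $c_p$, so layer $k$ is rainbow too. ∎

**Lemma 2.** *A balanced colouring of $[n]^3$ exists if and only if $(*)$ holds.*

*Proof.* **Necessity.** Consider a balanced colouring, and suppose that $n>1$ and $n\equiv1\pmod 3$. At least $n^2-n$ colours contain no single. Each of these contains at least two pairs, since neither $n$ nor $n-2$ is divisible by $3$. This requires $2n(n-1)$ pairs, but there are only $\tfrac32n(n-1)$.

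If $n=3$, a colour containing a pair must consist of that pair and one single. But there are nine pairs and only three singles.

**Sufficiency.** For all $i,j\in[n]$, including $i=j$, give the cell $iij$ the colour $i+j \bmod n$. This colours the singles and the pairs $\{iij,jji\}$, using $n$ colours exactly $n$ times each. If $n=1$ we are done. Otherwise there remain $n(n-1)$ colours, $n(n-1)$ pairs, and the triples.

- If $n\equiv2\pmod3$, give each remaining colour one pair.
- If $n\equiv0\pmod3$, so that $n\ge6$, give one third of the remaining colours three pairs each.

Only the triples are now uncoloured. Each colour falls short of $n$ cells by a nonnegative multiple of $3$: by $0$ or $n-2$ in the first case, and by $0$, $n-6$ or $n$ in the second. Since the cube has $n^2\cdot n$ cells, these shortfalls add up to the number of uncoloured cells. Distribute the triples arbitrarily so as to fill them. ∎

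This completes the proof of the theorem.

**Remark.** The recolouring in Lemma 1 uses only two facts: a block meets each layer at most once, and permutations of $[n]$ act on the cells compatibly with blocks and layers. The same argument therefore proves Baranyai's theorem, that the $h$-subsets of $[n]$ split into partitions of $[n]$ whenever $h\mid n$. Take as cells the pairs $(x,E)$ with $x\in E\subseteq[n]$ and $|E|=h$. Layers fix $x$, and blocks fix $E$. Start by giving each of $\binom{n-1}{h-1}$ colours any $n/h$ of the blocks.

## Appendix: proof of Hall's theorem

This is the argument of Halmos and Vaughan [9]. Induct on the number $m$ of sets, the case $m\le1$ being clear.

Suppose first that any $t$ sets with $0<t<m$ contain more than $t$ elements. Choose an element of one set, delete it from the other sets, and apply induction to them.

Otherwise some $t$ sets, with $0<t<m$, have a union $U$ of size exactly $t$. Choose their representatives by induction, and delete $U$ from the other sets. Any $s$ of those other sets still contain at least $(s+t)-t=s$ elements, so induction applies to them as well. ∎
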